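\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\lrel}{\precsim}
\newcommand{\ctx}{\precsim_{\mathit{ctx}}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\later}{{\triangleright}}
\newcommand{\always}{\Box}
\newcommand{\upd}{{\Rrightarrow}}
\newcommand{\bupd}{\dot{\Rrightarrow}}
\newcommand{\tp}{\Mapsto}
\newcommand{\pti}{\mapsto_{\mathsf i}}
\newcommand{\pts}{\mapsto_{\mathsf s}}
\newcommand{\act}{\hookrightarrow}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pure}[1]{\ulcorner #1\urcorner}
\newcommand{\WP}[2]{\kw{wp}\ #1\ \{#2\}}
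\newcommand{\Let}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\If}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\tunit}{\kw{unit}}
\newcommand{\tbool}{\kw{bool}}
\newcommand{\tint}{\kw{int}}
\newcommand{\tnat}{\kw{nat}}
\newcommand{\tref}{\kw{ref}}
\newcommand{\ta}{\langle\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mon}{\kw{mon}}
\newcommand{\tr}{\kw{tr}}
\newcommand{\init}{\kw{init}}
\newcommand{\dv}{\kw{diverge}}
\newcommand{\NoStuck}{\kw{noStuck}}
\newcommand{\Env}{\kw{env}}
\newcommand{\stuckrule}{\textsc{rel-stuck-r}}
\newcommand{\Sb}{{\bar S}}

\title[Completeness of ReLoC]{Completeness of ReLoC: Contextual Refinement of Higher-Order Concurrent Programs with One Prophecy Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
ReLoC is a relational separation logic, due to Frumin, Krebbers and Birkedal, for a concurrent language with general references, polymorphism and recursive types. Its main theorem says that logical refinement implies contextual refinement. We prove a converse at every type that does not mention $\tref$: a program $e_1$ contextually refines $e_2$ if and only if the judgment $\Mon_\tau(e_1)\lrel e_2:\tau$ is derivable. Here $\Mon_\tau$ is a wrapper that depends only on the type and reports all interaction with the context to one prophecy variable. The two programs may use every feature of the language. The step from $e_1$ to $\Mon_\tau(e_1)$ is derivable too, at all System~F types and at object-like recursive types. At the other recursive types it is derivable with one new sound rule.

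We then show that unrestricted completeness is false, and that none of these qualifications can be dropped. One judgment does not suffice. Without the new rule, no chain of judgments suffices for functions on Peano numbers. Even with it, no chain suffices at the type $\tref\ \tbool\times\tref\ \tbool$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Any method for proving that one program refines another raises two questions: is everything it proves true, and can it prove everything that is true? For typed programs the usual standard of truth is \emph{contextual refinement}. We write $e_1\ctx e_2:\tau$ if every well-typed context that can terminate with $e_1$ can also terminate with $e_2$.

Frumin, Krebbers and Birkedal~\cite{FKB21} answered the first question for ReLoC, a relational logic built in Iris~\cite{Iris}. Their soundness theorem derives $e_1\ctx e_2:\tau$ from the logical refinement $e_1\lrel e_2:\tau$. This paper is about the second question.

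\subsection*{Proving contextual refinement in ReLoC}
Frumin et al.\ point out that their proof rules are incomplete, and they offer two remedies. One may unfold the refinement judgment and reason in Iris~\cite[\S10.2]{FKB21}. One may also pass through an intermediate program that is instrumented with prophecy variables, and compose the results by transitivity of $\ctx$~\cite[\S6.2]{FKB21}. Combining the two gives the following notion of proof. A \emph{chain} from $e_1$ to $e_2$ at $\tau$ is a sequence of closed expressions $e_1=d_0,d_1,\dots,d_n=e_2$ such that every \emph{link} $d_i\lrel d_{i+1}:\tau$ is derivable in Iris. The intermediate expressions may be untyped and may use prophecy variables.

Two recent papers prove completeness theorems for Iris. Hostert et al.~\cite{HZL26} treat the behavior of closed programs. Zhang, Gregersen and Tassarotti~\cite{ZGT26} show that every linearizable object satisfies a logically atomic specification after instrumentation with prophecy variables. There the client sends requests to a fixed method, and the specification is sequential. A contextual refinement may instead involve callbacks, returned closures and abstract types, and its specification may be any concurrent program.

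\subsection*{Problem statement and key idea}
Does every contextual refinement between well-typed programs have a chain? There are two obvious difficulties. Contextual refinement speaks about clients that can be written in the language, whereas the logical relation must handle arbitrary related arguments and arbitrary interpretations of type variables. Moreover, the specification may have to make a choice now on the basis of what the client will do later.

We deal with both by giving names to the functions and abstract values that cross the interface. An interaction then becomes a sequence of first-order messages, which we call a \emph{trace}. Every trace can be tested by a well-typed context, so contextual refinement implies trace inclusion. A wrapper $\Mon_\tau$, the \emph{monitor}, writes the trace into a prophecy variable. A proof about $\Mon_\tau(e_1)$ therefore knows the whole trace in advance, and it can steer $e_2$ along a run with that trace.

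\subsection*{Main results}
An occurrence in a type $\sigma$ is \emph{exposed} if it does not lie inside a function type or a universal type of $\sigma$. A type without $\tref$ is \emph{flat} if, for each of its subterms $\mu\alpha.\sigma$, no recursive type and no $\mu$-bound variable is exposed in $\sigma$. All types built from base types with $\times,+,\to,\forall,\exists$ are flat. So are object types such as $\mu\alpha.\,\tint\times(\tint\to\alpha)$. The type $\tnat\eqdef\mu\alpha.\,\tunit+\alpha$ is not flat. For types like it we add a rule \stuckrule, which closes a goal whose right-hand side is stuck.

\begin{thm}[Completeness]\label{thm:main}
Let $\tau$ be a closed type in which $\tref$ does not occur, and let $e_1,e_2$ be closed expressions of type $\tau$. The following are equivalent:
\begin{enumerate}
\item[(a)] $e_1\ctx e_2:\tau$;
\item[(b)] every trace of $e_1$ is a trace of $e_2$;
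\item[(c)] the judgment $\Mon_\tau(e_1)\lrel e_2:\tau$ is derivable.
\end{enumerate}
Moreover, $e_1\lrel\Mon_\tau(e_1):\tau$ is derivable if $\tau$ is flat, and is derivable with \stuckrule{} in all cases.
\end{thm}

So at flat types every contextual refinement has a chain with two links, in ReLoC's unchanged model. The restriction concerns only the interface. The programs may use references of any type, and may hand them out behind an existential type. The counter, bit, lock and coin modules of~\cite{FKB21} all have flat types.

One would like the same statement at all types, and preferably with one link. Our second theorem rules this out.

\begin{thm}[Limits of completeness]\label{thm:limits}
There are contextual refinements between well-typed programs
\begin{enumerate}
\item at $\tint\to\tunit$, with no derivation as a single judgment, even with \stuckrule;
\item at $\tnat\to\tunit$, with no chain, unless \stuckrule{} is allowed;
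\item at $\tref\ \tbool\times\tref\ \tbool$, with no chain, even with \stuckrule.
\end{enumerate}
In particular, derivability of refinement judgments is not transitive.
\end{thm}

\subsection*{Contributions and structure of the paper}
\begin{itemize}
\item We recall the language and the model of ReLoC, and prove that \stuckrule{} is sound (Section~\ref{sec:logic}).
\item We define traces and show that each trace is tested by a well-typed context (Section~\ref{sec:traces}).
\item We define the monitor and show that a program refines its monitored version (Section~\ref{sec:monitor}).
\item We turn trace inclusion into a logical refinement, which proves Theorem~\ref{thm:main}, and extend the result to open terms (Section~\ref{sec:complete}).
\item We prove Theorem~\ref{thm:limits} (Section~\ref{sec:limits}).
\end{itemize}
Section~\ref{sec:related} covers related work and Section~\ref{sec:conclusion} concludes.

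\section{The programming language and the logic}\label{sec:logic}

We first fix the language and the parts of ReLoC that we use (Section~\ref{sec:prelim}), and then introduce the new rule (Section~\ref{sec:stuck}).

\subsection{Background}\label{sec:prelim}

\subsubsection*{The language}
We use the typed version of HeapLang from~\cite[\S2]{FKB21}. Its types are
\[
\tau::=\alpha\mid\tunit\mid\tbool\mid\tint\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid\forall\alpha.\tau\mid\exists\alpha.\tau\mid\mu\alpha.\tau\mid\tref\ \tau .
\]
Values are constants, locations, pairs, injections, closures, type abstractions $\Lambda.e$, $\kw{pack}\ v$ and $\kw{fold}\ v$. Terms carry no type annotations, and type application is written $e\ta$. Evaluation is call-by-value, and $K$ ranges over evaluation contexts. Threads are created by $\kw{fork}$ and interleaved. Allocation may return any unused location. Equality and compare-and-set ($\kw{CAS}$) are typed only at base types and reference types.

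A \emph{program} is a closed well-typed expression. It contains no locations and no prophecy instructions. An expression \emph{terminates} if some execution from the empty heap turns its main thread into a value. It is \emph{safe} if no such execution reaches a stuck thread. Programs are safe, by progress and preservation. Contexts are always well typed, but the definition of $\ctx$ makes sense for untyped expressions in the hole, and $\ctx$ is transitive on these.

\subsubsection*{The refinement judgment}
We write $\upd$ for Iris's update modality at the full mask, $\later$ and $\always$ for the later and persistence modalities, and $\pure\phi$ for a meta-level proposition. ReLoC's judgment is defined as follows~\cite[\S7]{FKB21}:
\[
\Delta\models e_1\lrel e_2:\tau\ \eqdef\ \forall j,K.\ \kw{specCtx}\wand j\tp K[e_2]\wand\upd\,
\WP{e_1}{v_1.\ \exists v_2.\ j\tp K[v_2]*\Sem\tau_\Delta(v_1,v_2)} .
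\]
The assertion $j\tp e$ says that \emph{ghost thread} $j$ is running $e$. The assertions $\ell\pti v$ and $\ell\pts v$ describe the left and right heaps. Each reduction rule has a corresponding update on ghost threads and $\pts$. The invariant $\kw{specCtx}$ guarantees that the ghost configuration is reachable from the initial right-hand configuration.

The environment $\Delta$ maps type variables to persistent relations on values, ranged over by $\Phi$. We omit it for closed types. The relation $\Sem\tau_\Delta$ is $\Delta(\alpha)$ at $\alpha$, equality of constants at base types, and componentwise at products and sums. The other clauses are:\footnote{We make the constructor $\kw{pack}$ explicit, in accordance with the syntax of~\cite{FKB21} and its rule \textsc{rel-pack}.}
\begin{align*}
\Sem{\sigma\to\sigma'}_\Delta(v_1,v_2)&\eqdef\always\,\forall w_1,w_2.\ \Sem\sigma_\Delta(w_1,w_2)\wand\Delta\models v_1\,w_1\lrel v_2\,w_2:\sigma'\\
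\Sem{\forall\alpha.\sigma}_\Delta(v_1,v_2)&\eqdef\always\,\forall\Phi.\ \Delta[\alpha:=\Phi]\models v_1\ta\lrel v_2\ta:\sigma\\
\Sem{\exists\alpha.\sigma}_\Delta(v_1,v_2)&\eqdef\exists\Phi,w_1,w_2.\ v_1=\kw{pack}\,w_1*v_2=\kw{pack}\,w_2*\Sem\sigma_{\Delta[\alpha:=\Phi]}(w_1,w_2)\\
\Sem{\mu\alpha.\sigma}_\Delta(v_1,v_2)&\dashv\vdash\exists w_1,w_2.\ v_1=\kw{fold}\,w_1*v_2=\kw{fold}\,w_2*\later\Sem{\sigma[\mu\alpha.\sigma/\alpha]}_\Delta(w_1,w_2)\\
\Sem{\tref\ \sigma}_\Delta(v_1,v_2)&\eqdef v_1,v_2\in\mathit{Loc}*\boxed{\exists w_1,w_2.\ v_1\pti w_1*v_2\pts w_2*\Sem\sigma_\Delta(w_1,w_2)}^{\,(v_1,v_2)}
\end{align*}
The box is an invariant whose name is the pair of locations.

As in the Coq statement of soundness~\cite[\S8.2]{FKB21}, \emph{derivable} means provable in Iris, with ghost state of the prover's choice. Meta-level facts may be used, and our meta-logic is classical. We use three results from~\cite[\S4.4, \S7.5]{FKB21}.
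\begin{itemize}
\item \emph{Fundamental theorem:} every well-typed term logically refines itself.
\item \emph{Precongruence:} inside Iris, $\always(\forall\Delta.\ \Delta\models e\lrel e':\tau)$ implies $C[e]\lrel C[e']:\tau'$ for every well-typed context $C$ from $\tau$ to $\tau'$. The same holds for open terms.
\item \emph{Adequacy:} if $e\lrel e':\tau$ is derivable and $e$ terminates, then $e'$ terminates. The proof allocates $\kw{specCtx}$ for $e'$ and applies adequacy of $\kw{wp}$, which also shows that $e$ is safe.
\end{itemize}

\subsubsection*{Prophecies and ghost state}
On the left, $\kw{newproph}$ returns a variable $\rho$ together with $\kw{proph}(\rho,\vec v)$ for some finite list $\vec v$. The atomic instruction $\kw{resolve}\ \rho\ \kw{to}\ w$ consumes $\kw{proph}(\rho,\vec v)$ and yields $\vec v=w::\vec v\,'$ and $\kw{proph}(\rho,\vec v\,')$~\cite{JLP20}. On the right, both instructions can be executed freely.

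We use three standard kinds of ghost state. The first is a ghost map with exclusive entries. The second is a ghost variable that can only grow and has persistent lower bounds. The third consists of \emph{saved predicates}: the persistent assertion $\kw{saved}(g,\Phi)$ can be allocated for any $\Phi$, and two such assertions with the same $g$ imply, under one $\later$, that their predicates are equal. Pure propositions, heap assertions, ghost threads, $\kw{proph}$, and the first two kinds of ghost state are \emph{timeless}, so a $\later$ in front of them can be removed under an update.

\subsection{A rule for stuck specifications}\label{sec:stuck}

Call an expression \emph{wrong} if it is a projection, $\kw{match}$, $\kw{unfold}$ or $\kw{unpack}$ applied to a value of the wrong form. Define
\[
\NoStuck\eqdef\always\,\forall j,K,e.\ \pure{e\text{ is wrong}}\wand j\tp K[e]\wand\upd\,\kw{False}.
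\]
Unfolding the refinement judgment immediately gives the rule
\[
\frac{\NoStuck\qquad e\text{ is wrong}}{\Delta\models e_1\lrel K[e]:\tau}\ \stuckrule .
\]
A judgment is \emph{derivable with \stuckrule} if it is derivable under the hypothesis $\NoStuck$. Call an expression $d$ \emph{robust} at $\tau$ if $C[d]$ is safe for every well-typed closing context $C$ with a hole of type $\tau$. Well-typed terms are robust.

\begin{prop}[Soundness]\label{prop:sound}
Suppose that $d\lrel d':\tau$ is derivable with \stuckrule{} and that $d'$ is robust at $\tau$. Then $d$ is robust at $\tau$, and $d\ctx d':\tau$. Hence, if a chain ends in a program, all its members are robust and it proves a contextual refinement, even if its links use \stuckrule.
\end{prop}
\begin{proof}
Let $C$ be a well-typed closing context. Since $\NoStuck$ is persistent, precongruence gives $\NoStuck\vdash C[d]\lrel C[d']:\tau'$. Follow the proof of adequacy and allocate $\kw{specCtx}$ for $C[d']$. This invariant implies $\NoStuck$. Indeed, from $j\tp K[e]$ with $e$ wrong it shows that $C[d']$ reaches a stuck thread, which contradicts robustness. The rest of the adequacy proof shows that $C[d]$ is safe, and that $C[d']$ terminates if $C[d]$ does. The last claim follows by induction from the end of the chain.
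\end{proof}

The same proof applies to open terms.

\section{Traces}\label{sec:traces}

We describe the messages that a program can exchange with its context (Section~\ref{sec:plays}) and the way a program produces them (Section~\ref{sec:lts}). We then build a context that tests for a given trace (Section~\ref{sec:tests}). Throughout Sections~\ref{sec:traces}--\ref{sec:complete}, $\tau$ is a closed type without $\tref$.

\subsection{Plays}\label{sec:plays}

There are two players, the program $P$ and the context $O$. We let $S$ range over them and write $\Sb$ for the other one. Each move has a \emph{label}, drawn from an infinite set. A move may introduce \emph{names}, which stand for values, and \emph{type names}, which stand for types. These are \emph{owned} by the player who moves. Each is identified by its owner, the label of the move and its position in the move, so it is automatically fresh.

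Each name has a type, which contains no $\tref$ and whose free variables are type names. Function types and universal types are \emph{callable}. A name is \emph{callable} if its type is callable, and \emph{abstract} if its type is a type name.

\begin{defi}\label{def:pattern}
An \emph{$S$-pattern} for $\sigma$ is one of the following:
\begin{itemize}
\item a constant of type $\sigma$, if $\sigma$ is a base type;
\item a pair or an injection of $S$-patterns for the components, if $\sigma$ is a product or a sum;
\item $\kw{fold}\ p$ with $p$ an $S$-pattern for $\sigma'[\sigma/\alpha]$, if $\sigma=\mu\alpha.\sigma'$;
\item $\kw{pack}\ p$ with $p$ an $S$-pattern for $\sigma'[c/\alpha]$, where $c$ is a new type name of $S$, if $\sigma=\exists\alpha.\sigma'$;
\item a new name of $S$ with type $\sigma$, if $\sigma$ is callable or is a type name of $S$;
\item a previously introduced name of type $\sigma$, if $\sigma$ is a type name of $\Sb$.
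\end{itemize}
An \emph{$S$-argument} for $\sigma\to\sigma'$ is an $S$-pattern for $\sigma$, and its \emph{result type} is $\sigma'$. The only $S$-argument for $\forall\alpha.\sigma$ is the token $\ta$. It introduces a new type name $c$ of $S$, and its result type is $\sigma[c/\alpha]$.
\end{defi}

Note that all names of type $c$ belong to the owner of $c$. We write $f\cdot w$ for $f\,w$ if $w$ is a value, and for $f\ta$ if $w=\ta$.

\begin{defi}
A \emph{play} is a finite sequence of moves with distinct labels. A move of $S$ with label $m$ is either
\begin{itemize}
\item a \emph{question} $(m,x,p)$, where $x$ is a previously introduced callable name of $\Sb$ and $p$ is an $S$-argument for its type; or
\item an \emph{answer} $(m,k,p)$, where $k$ is the label of an unanswered question of $\Sb$ and $p$ is an $S$-pattern for its result type.
\end{itemize}
Every play is preceded by an implicit $O$-question with label $\init$ and result type $\tau$.
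\end{defi}

The players need not alternate, and questions may be answered in any order.

\subsection{The traces of a program}\label{sec:lts}

Extend the language with $O$-names, which count as values, and with irreducible expressions $\kw{wait}\ k$. A \emph{configuration} $(T,h,\gamma)$ consists of a finite map $T$ of expressions called \emph{activations}, a heap $h$, and a map $\gamma$ from $P$-names to values. We also use $\gamma$ as a substitution. An activation is indexed by the label of an unanswered $O$-question, or else it is \emph{anonymous}. It is \emph{waiting} if it has the form $K[\kw{wait}\ k]$, and \emph{running} otherwise.

The initial configuration of $e$ is $(\{\init\mapsto e\},\emptyset,\emptyset)$. In an \emph{internal} transition, a running activation takes an ordinary reduction step, and $\kw{fork}$ creates an anonymous activation. The other transitions are moves, each of which must extend the moves made so far to a play.
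\begin{itemize}
\item An $O$-question $(m,x,p)$ adds the activation $m\mapsto\gamma(x)\cdot\gamma(p)$.
\item An $O$-answer $(m,k,p)$ replaces the activation $K[\kw{wait}\ k]$ by $K[\gamma(p)]$.
\item A $P$-question $(m,y,p)$ replaces an activation $K[y\cdot v]$ by $K[\kw{wait}\ m]$. It extends $\gamma$ to the new names of $p$ in such a way that $\gamma(p)=v$.
\item A $P$-answer $(m,k,p)$ removes an activation $k\mapsto v$, where $v$ is a value, and extends $\gamma$ in the same way.
\end{itemize}
The \emph{trace} of a run is its sequence of moves, and $\Tr(e)$ is the set of traces of finite runs from the initial configuration of $e$. Waiting activations correspond bijectively to unanswered $P$-questions. Patterns contain no heap locations, so permuting the locations of a configuration does not change the move sequences that it can perform.

\begin{lem}\label{lem:progress}
Let $e$ be a program of type $\tau$. In a configuration reachable from $e$, each running activation has one of the following forms:
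\begin{enumerate}
\item[(i)] a value $v$;
\item[(ii)] $K[r]$, where the redex $r$ can take an internal step;
\item[(iii)] $K[y\cdot v]$, where $y$ is a callable $O$-name.
\end{enumerate}
In case (iii), and in case (i) if the activation is not anonymous, the activation can make exactly one $P$-move for each unused label. Its pattern depends only on $v$, the type and the label. In case (ii), let $\theta$ substitute closed values for the $O$-names. Then the steps of $\theta(r)$ in $\theta(h)$ are exactly the images under $\theta$ of the steps of $r$ in $h$.
\end{lem}
\begin{proof}
Treat the type names of $O$ as type variables. We maintain a store typing, and a substitution $\delta$ that maps the type names of $P$ to types over those of $O$. The invariant is as follows. An $O$-name of type $\sigma$ is given type $\delta\sigma$. For a $P$-name $x$ of type $\sigma$, the value $\gamma(x)$ has type $\delta\sigma$. If the question $k$ has result type $\sigma$, then the activation $k$, or the expression $\kw{wait}\ k$, has type $\delta\sigma$. The heap and the anonymous activations are well typed.

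Internal steps preserve this by subject reduction. So do $O$-moves, since for an $O$-pattern $p$ for $\sigma$, the value $\gamma(p)$ has type $\delta\sigma$. When a $P$-move introduces a type name $c$, take for $\delta(c)$ the witness of the $\kw{pack}$, or the type argument of $y\ta$, in the typing derivation.

The type of an $O$-name is callable or is a type variable. Hence the usual canonical forms hold at all other types, and a value whose type is a type name of $O$ is an $O$-name of that type. Progress now gives (i)--(iii). Induction on $v$ shows that a value of type $\delta\sigma$ decomposes uniquely into a $P$-pattern for $\sigma$ and values for its new names. Finally, a well-typed redex in case (ii) never inspects a name, and the values that it compares are constants or locations. So it commutes with $\theta$.
\end{proof}

\subsection{Testing for a trace}\label{sec:tests}

\begin{prop}[Definability]\label{prop:def}
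For every play $t$ there is a well-typed context $C_t$ such that, for every program $e$ of type $\tau$, the program $C_t[e]$ terminates if and only if $t\in\Tr(e)$.
\end{prop}
\begin{proof}
Let $t=a_1\dots a_n$, and let $p_i$ be the pattern or argument of $a_i$. Give the initial question the index $0$.

\emph{Construction.}
The test keeps a counter $\mathit{ctr}$ of the moves made so far. It performs move $i$ by executing
\[
\kw{tick}_i\eqdef\If{\kw{CAS}(\mathit{ctr},i-1,i)}{()}{\dv}.
\]
It represents every type name of $O$ by $\tint$, and the abstract $O$-names $y$ by distinct integers $\#y$. Type names of $P$ become type variables, and $P$-names become program variables. Each abstract $P$-name $x$ of type $c$ also has a \emph{cell} $r_x:\tref\,(\tunit+c)$, which is initially empty.

For a $P$-move $a_i$, the code $\kw{recv}_i(z;B)$ does the following, in order.
\begin{enumerate}
\item It matches $z$ against $p_i$ and diverges on a mismatch. Matching tests constants and injections, and compares with $\#y$ where $p_i$ has an $O$-name $y$. It unfolds and unpacks where $p_i$ does, and binds the new names and type names.
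\item For each type name $c$ introduced by $a_i$, it allocates the cells of all names of type $c$ in $t$.
\item It executes $\kw{tick}_i$, and stores each abstract name introduced by $a_i$ in its cell.
\item It forks $\kw{ask}_j$ for each $O$-question $a_j$ on a name introduced by $a_i$, and continues with $B$.
\end{enumerate}
For an $O$-move $a_j$, the expression $\kw{build}_j$ is obtained from $p_j$ by three replacements. A new abstract name $y$ becomes $\#y$. A new callable name $y$ becomes the closure $F_y$ below. A $P$-name $x$ becomes a read of $r_x$ that diverges if the cell is empty. The remaining code is:
\begin{align*}
\kw{ask}_j&\eqdef\kw{tick}_j;\ \kw{expect}_j(x\cdot\kw{build}_j)&&\text{if $a_j$ is an $O$-question on $x$,}\\
\kw{expect}_j(d)&\eqdef\Let zd\kw{recv}_i(z;())&&\text{if $a_i$ answers the $O$-question $j$,}\\
\kw{answer}_i&\eqdef\kw{tick}_j;\ \kw{build}_j&&\text{if $a_j$ answers the $P$-question $i$.}
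\end{align*}
For questions without an answer in $t$, we put $\kw{expect}_j(d)\eqdef(d;\dv)$ and $\kw{answer}_i\eqdef\dv$. The closure $F_y$ takes an argument $z$ and reads $\mathit{ctr}$. If it finds $i-1$ and $a_i$ is a $P$-question on $y$, it runs $\kw{recv}_i(z;\kw{answer}_i)$. Otherwise it diverges. If $y$ has a universal type, then $F_y$ is a type abstraction, there is nothing to match, and the abstraction binds the type name introduced by $a_i$. The code for a move refers only to the code for later moves, so the definition is well founded. Finally,
\[
C_t\eqdef\big(\lambda g.\ \Let{\mathit{ctr}}{\tref(0)}\kw{fork}\,\{\kw{expect}_0(g\,())\};\ \If{{!}\mathit{ctr}=n}{()}{\dv}\big)\ (\lambda\_.\,[\,]).
\]

\emph{Typing.}
The \emph{parent} of a question is the move that introduced the name it calls, and the parent of an answer is its question. The code for each move is nested in the code for its parent. By induction along $t$, every type name in the types associated with a move was introduced by that move or by one of its ancestors. Hence each type name of $P$ is in scope wherever it is needed, and so are its cells. The side condition of $\kw{unpack}$ holds: the type of $B$ is $\tunit$ or the result type of a question, and does not mention the type names introduced by the packs in $p_i$. So $C_t$ is well typed.

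\emph{From executions to runs.}
Consider an execution of $C_t[e]$. The ticks succeed in order, each at most once. Hence each $\kw{build}_j$ is evaluated at most once, and cells allocated in an attempt whose tick fails are never used. Let $\theta$ map each $O$-name $y$ to $\#y$ or to the closure $F_y$, with its cells and counter filled in.

We map steps of the code of $e$ to internal transitions, a successful $\kw{tick}_i$ to the move $a_i$, and all other steps to nothing. We claim that this yields a run, and that its current configuration $(T,h,\gamma)$ satisfies the following.
\begin{itemize}
\item Apart from the counter and the cells, the heap is $\theta(h)$.
\item Once $x$ has been introduced, the variable $x$ holds $\theta(\gamma(x))$, and so does the cell $r_x$ if it is filled.
\item Each activation has its own thread. While that thread runs code of $e$, it is the $\theta$-image of the activation. For the activation of question $j$, this image lies inside the frame of $\kw{expect}_j$.
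\end{itemize}
Steps of the code of $e$ preserve these conditions by Lemma~\ref{lem:progress}. A thread leaves the code of $e$ only in cases (i) and (iii) of that lemma. It then reaches $\kw{tick}_i$ only if $a_i$ is a move that its activation can make. Indeed, the surrounding $F_y$ or $\kw{expect}_j$ fixes the name called or the question answered, and $\theta(v)$ matches $p_i$ exactly if $v$ has the pattern $p_i$. Conversely, test code passes control to code of $e$, after the initial call, only following a successful $\kw{tick}_j$ of an $O$-move. By then it has built $\theta(\gamma(p_j))$, as the transition prescribes. A thread that is in test code otherwise, or that diverges there, corresponds to an activation that is not being scheduled. This proves the claim. If $C_t[e]$ terminates, all $n$ ticks have succeeded, so $t\in\Tr(e)$.

\emph{From runs to executions.}
Given a run with trace $t$, allocate the counter and the cells away from the finitely many locations that it uses. Follow the internal transitions step by step. At a $P$-move $a_i$, run the thread in question without interruption through items (1)--(4) of $\kw{recv}_i$. At an $O$-move $a_j$, run the thread that is poised at $\kw{tick}_j$ until it has evaluated $\kw{build}_j$. The three conditions above are maintained. Every match and every tick succeeds, and every cell is filled before it is read. At the end the main thread reads $n$ and terminates.
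\end{proof}

\section{The monitor}\label{sec:monitor}

We define the monitor (Section~\ref{sec:mondef}) and show that it can be inserted on the right of a refinement (Section~\ref{sec:insert}).

\subsection{Definition}\label{sec:mondef}

The monitor is untyped code. It represents types, names, patterns and moves as first-order values, through a fixed injective encoding that we leave implicit. In the types that it handles, each type name is replaced by its owner, since nothing else about the type name is needed. It obtains labels by allocating locations, and $\init$ is a constant.

When $S$ sends a value $v$ of type $\sigma$ in a move with label $m$, the monitor computes $\tr^S_m(\sigma,v)$. This is a pair of a pattern and of the value that $\Sb$ will receive. The function $\tr$ works componentwise through pairs, injections, $\kw{fold}$ and $\kw{pack}$, with the types given in Definition~\ref{def:pattern}. At the leaves,
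\[
\tr^S_m(\sigma,v)\eqdef\begin{cases}
(v,\ v)&\text{if $\sigma$ is a base type,}\\
(x,\ (x,v))&\text{if $\sigma$ is a type name of $S$,}\\
(x',\ w)&\text{if $\sigma$ is a type name of $\Sb$ and $v=(x',w)$,}\\
(x,\ \kw{proxy}^S(x,\sigma,v))&\text{if $\sigma$ is callable,}
\end{cases}
\]
where $x$ is the name of $S$ determined by $m$ and the current position. Thus an abstract value is tagged with a name when it leaves its owner, and the tag is read and removed when it returns.

We implement $\tr$ in HeapLang by recursion on $v$, removing each constructor with its eliminator. If the equations define a result, the code reaches it by pure steps. Otherwise it reaches a wrong expression in evaluation position.

For callable $\varphi$, let $\kw{arg}^S_m(\varphi,w)$ be $\tr^S_m(\sigma,w)$ if $\varphi=\sigma\to\sigma'$, and $(\ta,\ta)$ if $\varphi$ is universal. The rest of the monitor is:
\begin{align*}
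\kw{proxy}^S(x,\varphi,f)\eqdef{}&\lambda w.\ \Let k{\tref()}\Let{(p,w')}{\kw{arg}^{\Sb}_k(\varphi,w)}\\
&\qquad\kw{resolve}\ \rho\ \kw{to}\ (k,x,p);\ \kw{reply}^S(k,\sigma',f\cdot w')\\
\kw{reply}^S(k,\sigma,e)\eqdef{}&\Let ze\Let m{\tref()}\Let{(p,z')}{\tr^S_m(\sigma,z)}\\
&\qquad\kw{resolve}\ \rho\ \kw{to}\ (m,k,p);\ z'\\
\Mon_\tau(e)\eqdef{}&\Let\rho{\kw{newproph}}\kw{reply}^P(\init,\tau,e).
\end{align*}
In the proxy, $\sigma'$ is the result type of an $\Sb$-argument for $\varphi$. If $\varphi$ is universal, the proxy starts with $\Lambda$ in place of $\lambda w$, and $w$ is $\ta$.

\subsection{Inserting the monitor}\label{sec:insert}

\begin{prop}\label{prop:insert}
Let $e$ be a program of type $\tau$. Then $e\lrel\Mon_\tau(e):\tau$ is derivable with \stuckrule. If $\tau$ is flat, it is derivable without that rule.
\end{prop}
\begin{proof}
For a relation $\Phi$, put $\Phi^\sharp(v_1,v_2)\eqdef\exists x,w.\ v_2=(x,w)*\Phi(v_1,w)$. Call two environments $\Delta^P,\Delta^O$ \emph{matched} if $\Delta^{\Sb}(c)=\Delta^S(c)^\sharp$ for every type name $c$ of $S$ in their domain. In this proof type names are just type variables with an owner, and we may choose them fresh, because the monitor only sees the owner.

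\emph{The translation is defined.}
Suppose that we have $\Sem\sigma_{\Delta^S}(v_1,v_2)$ for matched environments, and that the right-hand side is about to compute $\tr^S_m(\sigma,v_2)$. We may assume that the result is defined. With \stuckrule{} this is immediate: in the other case we execute the right-hand side up to the wrong expression and close the goal.

Suppose instead that $\tau$ is flat. Flatness is preserved by taking components, by unfolding, and by instantiating bound variables with type names, so $\sigma$ is flat too. If $\sigma$ has no exposed recursive type, induction on $\sigma$ shows that $\Sem\sigma_{\Delta^S}(v_1,v_2)$ implies that the result is defined. (At a type name of $\Sb$, the relation has the form $\Phi^\sharp$, so $v_2$ is a pair.) The unfolding of a flat recursive type has no exposed recursive type. So in general the same induction gives $\later\pure{\tr^S_m(\sigma,v_2)\text{ is defined}}$. The $\later$ can be removed by timelessness.

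\emph{The translation preserves the relation.}
We claim that for all $S$, $\sigma$, labels, positions and matched environments,
\begin{equation}\label{eq:insert}
\text{if }\tr^S_m(\sigma,v_2)=(p,v_2'),\text{ then }\quad\Sem\sigma_{\Delta^S}(v_1,v_2)\wand\Sem\sigma_{\Delta^{\Sb}}(v_1,v_2').
\end{equation}
We use L\"ob induction, and inside it induction on the size of $\sigma$. Base types, products and sums are immediate. Both cases for type names hold because the environments are matched. For a recursive type, the premise and the conclusion unfold under $\later$, so the L\"ob hypothesis applies. For an existential type with witness $\Phi$, take a new type name $c$ of $S$. Extend $\Delta^S$ by $\Phi$ and $\Delta^{\Sb}$ by $\Phi^\sharp$, use the inner hypothesis, and give the witness $\Phi^\sharp$.

Let $\sigma=\sigma_1\to\sigma_2$, so that $v_2'$ is a proxy for $v_2$. Given $w_1,w_2$ related at $\sigma_1$ in $\Delta^{\Sb}$, we must show $\Delta^{\Sb}\models v_1\,w_1\lrel v_2'\,w_2:\sigma_2$. Execute the proxy on the right until it calls $v_2\,w_2'$. By the inner hypothesis with sender $\Sb$, the values $w_1,w_2'$ are related in $\Delta^S$. The premise now gives $\Delta^S\models v_1\,w_1\lrel v_2\,w_2':\sigma_2$. By the bind rule we may replace both calls by results $z_1,z_2$ that are related in $\Delta^S$. Execute the rest of $\kw{reply}^S$ on the right, obtaining $z_2'$. By the inner hypothesis, $z_1,z_2'$ are related in $\Delta^{\Sb}$.

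For a universal type we are given a relation $\Phi$. Take a new type name $c$ of $\Sb$, and extend $\Delta^{\Sb}$ by $\Phi$ and $\Delta^S$ by $\Phi^\sharp$. Instantiate the premise with $\Phi^\sharp$, and treat the results as in the function case. This proves~\eqref{eq:insert}.

To prove the proposition, execute $\kw{newproph}$ on the right. Apply the bind rule to $e\lrel e:\tau$, which holds by the fundamental theorem. Then execute the rest of $\kw{reply}^P$ and use~\eqref{eq:insert} with empty environments.
\end{proof}

\section{Completeness}\label{sec:complete}

The remaining ingredient is the following.

\begin{prop}\label{prop:sim}
If $e_1,e_2$ are programs of type $\tau$ and $\Tr(e_1)\subseteq\Tr(e_2)$, then $\Mon_\tau(e_1)\lrel e_2:\tau$ is derivable.
\end{prop}

We first show how the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a) and let $t\in\Tr(e_1)$. By Proposition~\ref{prop:def}, $C_t[e_1]$ terminates. Hence $C_t[e_2]$ terminates, and $t\in\Tr(e_2)$. So (a) implies (b). Proposition~\ref{prop:sim} says that (b) implies (c). The last sentence of the theorem is Proposition~\ref{prop:insert}. Together with (c), it gives a chain $e_1,\Mon_\tau(e_1),e_2$, which implies (a) by Proposition~\ref{prop:sound}.
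\end{proof}

To prove Proposition~\ref{prop:sim}, we set up an invariant (Section~\ref{sec:inv}), show how a single move is handled (Section~\ref{sec:moves}), and verify the monitored program (Section~\ref{sec:run}). Section~\ref{sec:open} treats open terms.

\subsection{The invariant}\label{sec:inv}

Unfold the judgment and execute $\kw{newproph}$. We obtain $\kw{specCtx}$, a ghost thread $j_0\tp K_0[e_2]$, and $\kw{proph}(\rho,\vec v)$. Let $t$ be the longest prefix of $\vec v$ that is a trace of $e_1$. It exists because the empty play is a trace. By assumption, $t\in\Tr(e_2)$.

\subsubsection*{Worlds}
A \emph{world} consists of a play $s$ and three tables, which give:
\begin{itemize}
\item for each name $x$ of $s$, closed values $L(x)$ and $R(x)$, the values that $x$ stands for on the left and on the right;
\item for each question $k$ of $s$, including $\init$, a \emph{home} $(j,K)$, which is a ghost thread identifier and an evaluation context;
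\item for each type name $c$ of $O$ in $s$, a ghost name $g_c$.
\end{itemize}
The current world is kept in a ghost variable that only grows by extension. A world is \emph{seen} if we have the persistent knowledge that the current world extends it. Assertions that mention the tables implicitly refer to some seen world that has the relevant entries. The choice of that world does not matter.

On the left the two players hold different values for a name $x$. Let $S$ be its owner and $\sigma$ its type. Define
\[
V_S(x)\eqdef L(x),\qquad
V_{\Sb}(x)\eqdef\begin{cases}(x,L(x))&\text{if $x$ is abstract,}\\ \kw{proxy}^S(x,\sigma,L(x))&\text{if $x$ is callable.}\end{cases}
\]
We use $V_P$, $V_O$ and $R$ as substitutions. If $p$ is an $S$-pattern for $\sigma$ in a move with label $m$, induction on $p$ gives
\begin{equation}\label{eq:tr}
\tr^S_m(\sigma,V_S(p))=(p,V_{\Sb}(p)).
\end{equation}

\subsubsection*{Interpreting type names}
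A type name $c$ of $P$ is interpreted by the persistent relation
\[
N_c(v_1,v_2)\eqdef\text{some seen world has a name $x$ of type $c$ with $v_1=V_O(x)$ and $v_2=R(x)$.}
\]
The interpretation of a type name of $O$ is chosen by the client, and we save it. The persistent assertion $\Env(\Delta,\sigma)$ says the following about each type name $c$ in $\sigma$: if $P$ owns $c$ then $\Delta(c)=N_c$, and if $O$ owns $c$ then $\kw{saved}(g_c,\Delta(c))$.

\subsubsection*{The invariant $I$}
The invariant holds the current world, with play $s$. It asserts that there are configurations $X_i=(T_i,h_i,\gamma_i)$ for $i=1,2$, a sequence of moves $r$, and a list $\vec v\,'$ as follows.
\begin{enumerate}
\item[(I1)] We have $t=s\,r$ and $\vec v=s\,\vec v\,'$. The invariant owns $\kw{proph}(\rho,\vec v\,')$, and $m\pti()$ for the label $m$ of each move in $s$.
\item[(I2)] $X_i$ is reachable from $e_i$ with trace $s$, and $X_2$ can go on to perform $r$. For each $P$-name $x$, we have $L(x)=V_P(\gamma_1(x))$ and $R(x)=R(\gamma_2(x))$.
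\item[(I3)] The invariant owns $\ell\pti V_P(h_1(\ell))$ for each $\ell$ in $h_1$, and $\ell\pts R(h_2(\ell))$ for each $\ell$ in $h_2$. It also owns the authority of a ghost map with contents $T_1$. We write $b\act e$ for the exclusive entry of the activation $b$.
\item[(I4)] Each activation $b$ of $X_2$ has a home $(j_b,K_b)$. If $b$ is the label of a question, this is the home recorded in the world. If $b$ is running $e$, the invariant owns $j_b\tp K_b[R(e)]$. If $b$ is $K[\kw{wait}\ k]$, then the home of $k$ is $(j_b,K_b[R(K)])$.
\item[(I5)] For each $O$-name $y$ of type $\sigma$, there is a $\Delta$ with $\Env(\Delta,\sigma)$ and $\Sem\sigma_\Delta(L(y),R(y))$.
\end{enumerate}
Parts (I1)--(I4) are timeless, and (I5) is persistent. The name of $I$ is chosen apart from that of $\kw{specCtx}$, so ghost threads can be executed while $I$ is open.

We allocate $I$ with the empty play, the two initial configurations, $r=t$, and the home $(j_0,K_0)$ for $\init$. We give it the ghost thread and the prophecy, and keep $\init\act e_1$.

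\subsection{Making a move}\label{sec:moves}

Each $\kw{resolve}$ on the left is executed with $I$ open. The thread that executes it has allocated the label $m$ and still owns $m\pti()$. By (I1), $m$ is therefore unused. When closing $I$ we hand over $m\pti()$ and append the move to $s$. The next lemma restores the right-hand side.

\begin{lem}[Advancing the specification]\label{lem:advance}
Suppose that $I$ is open, that $X_1$ can make the move $a$, and that $\rho$ has just been resolved to $a$. Then $r=a\,r'$ for some $r'$. By ghost updates that maintain (I3) and (I4), we can replace $X_2$ by a configuration that is reachable from it by internal transitions, can make the move $a$ at once, and can then perform $r'$.
\end{lem}
\begin{proof}
The resolution shows that $s\,a$ is a prefix of $\vec v$. It is also a trace of $e_1$. By maximality of $t$, it is a prefix of $t=s\,r$. Hence $r=a\,r'$. By (I2), $X_2$ has a run that begins with some number of internal transitions, followed by $a$, and then performs $r'$.

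We use induction on that number. An internal transition is made by a running activation, whose ghost thread we own by (I4). By Lemma~\ref{lem:progress} it commutes with $R$, and by (I3) we own any location that it accesses. So we can perform it on the ghost thread. A $\kw{fork}$ yields a ghost thread $j$, and the new activation gets the home $(j,[\,])$. An allocation yields a location that we cannot choose. It lies outside $h_2$, because $\pts$ is exclusive. We swap it with the location used by the run, which changes neither the moves of the run nor its length.
\end{proof}

The next two lemmas connect patterns with the logical relation.

\begin{lem}[Receiving]\label{lem:recv}
Assume $\Env(\Delta,\sigma)$ and $\Sem\sigma_\Delta(w_1,w_2)$, and let $m$ be an unused label. We can execute $\tr^O_m(\sigma,w_1)$ on the left, and obtain:
\begin{itemize}
\item an $O$-pattern $q$ for $\sigma$ whose old names are seen;
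\item values $L(y),R(y)$ for its new names $y$;
\item an extension $\Delta'$ of $\Delta$ to its new type names.
\end{itemize}
The result of the execution is $(q,V_P(q))$. We have $w_1=V_O(q)$ and $w_2=R(q)$, and $\Sem{\sigma_y}_{\Delta'}(L(y),R(y))$ for each new name $y$ of type $\sigma_y$.
\end{lem}
\begin{proof}
By induction on $w_1$. At base types, products, sums, existential types and recursive types, the relation shows that $w_1$ and $w_2$ have the same outer form and related components. At a recursive type, the $\later$ is removed by the step that unfolds $w_1$. At an existential type, the witness becomes the value of $\Delta'$ at the new type name. At a callable type or a type name of $O$, we take the new name $y$ and put $L(y)\eqdef w_1$ and $R(y)\eqdef w_2$. At a type name $c$ of $P$ we have $N_c(w_1,w_2)$. This provides a seen name $x$ of type $c$ with $w_1=(x,L(x))$ and $w_2=R(x)$, and the code returns $(x,L(x))$.
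\end{proof}

To \emph{register} $q$ is to extend the world by these values, and by fresh ghost names $g_c$ with $\kw{saved}(g_c,\Delta'(c))$ for the new type names. This establishes (I5) for the new names. By (I2) we also have
\begin{equation}\label{eq:gamma}
V_P(\gamma_1(q))=V_P(q),\qquad R(\gamma_2(q))=R(q).
\end{equation}
For the argument $\ta$ there is nothing to execute. Registering it saves the relation that the client has supplied.

Let $\kw{calls}$ be the following persistent assertion: for every seen $P$-name $x$ of callable type $\varphi$ and every $\Delta$, the assertion $\Env(\Delta,\varphi)$ implies $\Sem\varphi_\Delta(V_O(x),R(x))$.

\begin{lem}[Sending]\label{lem:send}
Let $p$ be the pattern, for $\sigma$, of a seen $P$-move. Assume $\Env(\Delta,\sigma)$, $\kw{calls}$, and (I5) for the $O$-names in $p$. Then $\later\Sem\sigma_\Delta(V_O(p),R(p))$.
\end{lem}
\begin{proof}
By induction on $p$. Constants, pairs, injections and $\kw{fold}$ follow from the definition of the relation. For a $\kw{pack}$ that introduces $c$, we give the witness $N_c$. A new abstract name satisfies $N_c$ by definition, and a new callable name is handled by $\kw{calls}$. For an $O$-name $y$ of type $c$, (I5) gives $\kw{saved}(g_c,\Phi)$ and $\Phi(L(y),R(y))$ for some $\Phi$. We also have $\kw{saved}(g_c,\Delta(c))$. Hence $\later\Delta(c)(L(y),R(y))$, and $V_O(y)=L(y)$.
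\end{proof}

Whenever we use this lemma, (I5) is copied from $I$ at a $\kw{resolve}$, and that step removes the $\later$ in front of the invariant. The $\later$ in the conclusion is removed by the sequencing step that follows.

\subsection{Verifying the monitored program}\label{sec:run}

Let $\kw{runs}$ be the persistent assertion that, for every $b$ and every running expression $e$,
\[
b\act e\ \wand\ \WP{V_P(e)}{v'.\ \exists v.\ v'=V_P(v)*b\act v}.
\]

\begin{lem}\label{lem:reply}
Assume $\kw{runs}$ and $\kw{calls}$. Let $k$ be a seen $O$-question with result type $\sigma$ and home $(j,K)$. Then $\Env(\Delta,\sigma)$ and $k\act e$, with $e$ running, imply
\[
\WP{\kw{reply}^P(k,\sigma,V_P(e))}{z_1.\ \exists z_2.\ j\tp K[z_2]*\Sem\sigma_\Delta(z_1,z_2)}.
\]
\end{lem}
\begin{proof}
By $\kw{runs}$ we reach a value $V_P(v)$, with $k\act v$. Allocate the label $m$. Opening $I$ and applying Lemma~\ref{lem:progress}, we learn that $v$ decomposes into a $P$-pattern $p$ and values $v_x$ for its new names $x$. Put $L(x)\eqdef V_P(v_x)$. Then $V_P(v)=V_P(p)$, so by~\eqref{eq:tr} the translation returns $(p,V_O(p))$.

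Open $I$ at the $\kw{resolve}$. As we own $k\act v$ and the label, $X_1$ can make the answer $(m,k,p)$, whatever other threads have done in the meantime. By Lemma~\ref{lem:advance}, $X_2$ can make it too. So the activation $k$ of $X_2$ is a value $\gamma_2'(p)$, where $\gamma_2'$ extends $\gamma_2$. Put $R(x)\eqdef R(\gamma_2'(x))$ for the new names. The ghost thread of this activation is then $j\tp K[R(p)]$. Both configurations make the move and lose the activation $k$, so we can keep the ghost thread and close $I$. The code returns $V_O(p)$, which is related to $R(p)$ by Lemma~\ref{lem:send}.
\end{proof}

\begin{lem}\label{lem:loeb}
The invariant $I$ and $\kw{specCtx}$ imply $\kw{runs}$ and $\kw{calls}$.
\end{lem}
\begin{proof}
We prove both by one L\"ob induction. In each case below, the left-hand side takes a step before we use the induction hypothesis or Lemmas~\ref{lem:send} and~\ref{lem:reply}.

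\emph{Proof of $\kw{calls}$.}
Let $x$ have type $\varphi$ and assume $\Env(\Delta,\varphi)$. We are given related arguments $w_1,w_2$. If $\varphi$ is universal, we are instead given a relation $\Phi$, and $w_1=w_2=\ta$. Unfolding the refinement judgment, we also get $j\tp K[R(x)\cdot w_2]$.

On the left, the proxy $V_O(x)$ takes a step and allocates a label $k$. Lemma~\ref{lem:recv} gives an argument $q$ and an environment $\Delta'$. In the universal case, $q=\ta$ and $\Delta'$ maps the new type name to $\Phi$.

Open $I$ at the $\kw{resolve}$. The $O$-question $(k,x,q)$ extends $s$ to a play, so $X_1$ can make it, and Lemma~\ref{lem:advance} applies. Register $q$ and give $k$ the home $(j,K)$. The new activation of $X_2$ is $\gamma_2(x)\cdot\gamma_2(q)$. By (I2) and~\eqref{eq:gamma}, its image under $R$ is $R(x)\cdot w_2$. So our ghost thread is the one that (I4) requires. We deposit it, take out the new entry $k\act\gamma_1(x)\cdot\gamma_1(q)$, and close $I$.

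Let $\sigma'$ be the result type. By (I2) and~\eqref{eq:gamma}, the remaining code is
\[
\kw{reply}^P\big(k,\sigma',V_P(\gamma_1(x)\cdot\gamma_1(q))\big).
\]
We have $\Env(\Delta',\sigma')$, and Lemma~\ref{lem:reply} gives the required postcondition.

\emph{Proof of $\kw{runs}$.}
Given $b\act e$, open $I$ to learn which case of Lemma~\ref{lem:progress} applies. In case (i) we are done.

In case (ii), the steps of $V_P(e)$ are the images of internal transitions of $X_1$. For a pure step, we update $X_1$ and our entry, and then take the step. For a heap operation, we keep $I$ open during the step and use (I3). A newly allocated location lies outside $h_1$ by exclusivity, and we add it to (I3). For a $\kw{fork}$, we add an anonymous activation and give its entry to the new thread. The trace has not changed, so $X_2$ is left alone. The induction hypothesis applies to the resulting threads.

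In case (iii), $e=K_1[y\cdot v]$ for an $O$-name $y$ of callable type $\varphi$. The left-hand side calls $\kw{proxy}^O(y,\varphi,L(y))$, which makes two moves.

\emph{The question.}
The proxy allocates a label $k$. As in Lemma~\ref{lem:reply}, $v$ decomposes into a $P$-argument $p$, we define $L$ on the new names, and the translation returns $(p,V_O(p))$. Open $I$ at the $\kw{resolve}$. Then $X_1$ can ask $(k,y,p)$. By Lemma~\ref{lem:advance}, some activation $b'$ of $X_2$ has the form $K_2[y\cdot\gamma_2'(p)]$. It need not correspond to $b$ in any way. Define $R$ on the new names from $\gamma_2'$, as before. Give $k$ the home
\[
(j,K)\eqdef(j_{b'},K_{b'}[R(K_2)]).
\]
After the move, $b'$ is waiting. So we can take out its ghost thread $j\tp K[R(y)\cdot R(p)]$. Our entry becomes $b\act K_1[\kw{wait}\ k]$, and we close $I$.

From (I5) we have a $\Delta$ with $\Env(\Delta,\varphi)$ and $\Sem\varphi_\Delta(L(y),R(y))$. If $\varphi$ is a function type, we apply this to the arguments, which are related by Lemma~\ref{lem:send}. If $\varphi$ is universal, we instantiate it with $N_c$ for the new type name $c$, and extend $\Delta$ accordingly. In both cases, with $\sigma'$ the result type, we obtain $\Env(\Delta,\sigma')$ and
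\[
\Delta\models L(y)\cdot V_O(p)\lrel R(y)\cdot R(p):\sigma' .
\]
The left-hand expression is the call that the proxy makes next. Supplying our ghost thread to this judgment, we obtain results $z_1,z_2$ with $\Sem{\sigma'}_\Delta(z_1,z_2)$ and $j\tp K[z_2]$.

\emph{The answer.}
The proxy allocates a label $m$. Lemma~\ref{lem:recv} gives an $O$-pattern $q$ with $z_2=R(q)$, and the translation returns $(q,V_P(q))$. Open $I$ at the $\kw{resolve}$. Our entry shows that $k$ is unanswered, so $X_1$ can make the move $(m,k,q)$. Apply Lemma~\ref{lem:advance} and register $q$. In $X_2$, the activation that waits on $k$ resumes with $\gamma_2(q)$. By (I4) and~\eqref{eq:gamma}, the ghost thread that it needs is $j\tp K[R(q)]$, which we deposit. Our entry becomes $b\act K_1[\gamma_1(q)]$, and we close $I$.

The proxy returns $V_P(q)$. By~\eqref{eq:gamma}, the left-hand side is now $V_P(K_1[\gamma_1(q)])$, and the induction hypothesis applies.
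\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
After the set-up of Section~\ref{sec:inv}, we own $\init\act e_1$ and the left-hand side is $\kw{reply}^P(\init,\tau,e_1)$. Since $e_1$ contains no names, $V_P(e_1)=e_1$. Since $\tau$ is closed, $\Env(\emptyset,\tau)$ holds. Lemmas~\ref{lem:loeb} and~\ref{lem:reply} give the postcondition of the refinement judgment for $(j_0,K_0)$.
\end{proof}

\subsection{Open terms}\label{sec:open}

ReLoC's judgment extends to terms that are typed in a context $\Xi\mid\Gamma$, by quantifying over environments for $\Xi$ and related substitutions for $\Gamma$~\cite[\S4.4]{FKB21}. Chains extend in the same way.

\begin{cor}
Let $e_1,e_2$ have type $\sigma$ in $\Xi\mid\Gamma$, where $\tref$ occurs neither in $\Gamma$ nor in $\sigma$. Then $e_1$ contextually refines $e_2$ if and only if there is a chain from $e_1$ to $e_2$ whose links may use \stuckrule. Four links suffice. The rule is not needed if $\sigma$ and the types in $\Gamma$ are flat.
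\end{cor}
\begin{proof}
Chains are sound by Proposition~\ref{prop:sound}. Conversely, let $\Gamma=x_1:\sigma_1,\dots,x_n:\sigma_n$. The programs $e_i^*\eqdef\Lambda\dots\Lambda.\,\lambda x_1\dots\lambda x_n.\,e_i$ have type $\tau\eqdef\forall\Xi.\ \sigma_1\to\dots\to\sigma_n\to\sigma$. They satisfy $e_1^*\ctx e_2^*:\tau$, because contexts compose. Put $A[d]\eqdef d\ta\dots\ta\,x_1\dots x_n$ and consider
\[
e_1,\quad A[e_1^*],\quad A[\Mon_\tau(e_1^*)],\quad A[e_2^*],\quad e_2 .
\]
The outer links follow by pure steps and the fundamental theorem. The inner links follow from Theorem~\ref{thm:main} and precongruence.
\end{proof}

\section{The limits of completeness}\label{sec:limits}

We now prove Theorem~\ref{thm:limits}. We recall how Iris extracts facts from a proof (Section~\ref{sec:extract}), and then treat the three parts in turn (Sections~\ref{sec:one}--\ref{sec:refs}).

\subsection{Extracting facts from a derivation}\label{sec:extract}

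This section concerns the version of Iris on which~\cite{FKB21} is built. We need the individual steps of its adequacy proof~\cite[\S7]{Iris}, \cite[\S3]{JLP20}. Let $\bupd$ be the basic update modality. Let $\kw{St}(h,\kappa)$ collect world satisfaction, the tokens for all invariants, and the state interpretation for the heap $h$ and the future prophecy resolutions $\kappa$.
\begin{enumerate}
\item[(E1)] $\kw{St}(h,\kappa)$ can be allocated. Given $\kw{St}(h,\kappa)$, an update can be carried out under one $\bupd\later$. This includes a final update that opens invariants. Any $\ell\pti v$ agrees with $h$.
\item[(E2)] Suppose that $e$, started in $h$, reaches the value $v$ and the heap $h'$ in at most $n$ steps, with resolutions $\kappa$. Then
$\kw{St}(h,\kappa)*\WP e\Psi\vdash(\bupd\later)^{N}(\kw{St}(h',[\,])*\Psi(v))$,
where $N$ depends only on $n$.
\item[(E3)] $(\bupd\later)^N\pure\phi\vdash\later^N\pure\phi$. If $\later^D\kw{False}\vdash\later^N\pure\phi$ and $N<D$, then $\phi$ holds.
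\end{enumerate}
The last statement follows by evaluating the entailment at step-index $N$. Any number of ghost thread steps together form one update, so right-hand steps do not add to the number of laters. When the right-hand side is safe, $\NoStuck$ is available, as in Proposition~\ref{prop:sound}.

\subsection{One judgment is not enough}\label{sec:one}

The first example is a form of the familiar contrast between early and late choice~\cite{TTA13}. Let $\kw{any}$ allocate a counter at $0$, fork a thread that increments it forever, and read it. It may return any natural number. At type $\tint\to\tunit$, put
\[
e_1\eqdef\lambda x.\,(),\qquad e_2\eqdef\Let n{\kw{any}}g_n,\qquad g_n\eqdef\lambda x.\ \If{x\le n}{()}{\dv}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
A trace of $e_1$ contains finitely many arguments, and $e_2$ can choose $n$ above all of them. So $e_1\ctx e_2$ by Theorem~\ref{thm:main}.

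Suppose that $e_1\lrel e_2$ is derivable with \stuckrule. Let
\[
K\eqdef\Let g{[\,]}\Let m{\kw{any}}g\,m;\ (g,m).
\]
The program $K[e_2]$ is safe, and all its results have the form $(g_n,m)$ with $m\le n$. Allocate $\kw{St}$, and $\kw{specCtx}$ for $K[e_2]$. Since $e_1$ is a value, the judgment yields a value $v$ with $0\tp K[v]$ and $\Sem{\tint\to\tunit}(e_1,v)$.

Put $m\eqdef n+1$ if $v$ is some $g_n$, and $m\eqdef0$ otherwise. Then $(v,m)$ is not a result of $K[e_2]$. Run the ghost thread pool until $\kw{any}$ returns $m$ and the main thread is about to call $v\,m$. Apply the function relation to $m$, and apply (E2) to the one-step execution of $e_1\,m$. The call $v\,m$ returns on the right, and we run the ghost thread on to $(v,m)$. This contradicts $\kw{specCtx}$. The number of laters used does not depend on $v$ or $m$, so (E3) gives a contradiction at the meta-level.

The type is flat, so $e_1\lrel\Mon_\tau(e_1)$ and $\Mon_\tau(e_1)\lrel e_2$ are both derivable. Hence derivability is not transitive.
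\end{proof}

\subsection{Recursive data}\label{sec:data}

Write $\kw{succ}\ v$ for $\kw{fold}(\kw{inr}\ v)$, and $\bar n$ for the numeral $\kw{succ}^n(\kw{fold}(\kw{inl}\,()))$. At type $\tnat\to\tunit$, put
\[
e_1\eqdef\lambda x.\,(),\qquad
e_2\eqdef\kw{rec}\ f\ x=\kw{match}\ \kw{unfold}\ x\ \kw{with}\ \kw{inl}\ \_\to()\mid\kw{inr}\ y\to f\,y .
\]
The obstacle is that $k$ steps on the left reveal only a bounded part of the argument on the right.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
Both programs can answer every call with $()$, and do nothing else. So $e_1\ctx e_2$ by Theorem~\ref{thm:main}.

Call $d$ \emph{fast} if there is a $k$ such that, for all sufficiently large $n$, the expression $d\,\bar n$ has a terminating execution of at most $k$ steps. Clearly $e_1$ is fast and $e_2$ is not. All members of a chain that ends in $e_2$ are robust. It therefore suffices to show the following: if $d\lrel d'$ is derivable without \stuckrule, $d$ is fast and $d'$ is robust, then $d'$ is fast.

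Let $\bot$ be the closure $\lambda\_.\,{!}\cdots{!}()$, with more dereferences than $d'$ has symbols. It does not occur in $d'$, and substituting values into subterms of $d'$ cannot create a new occurrence of it. For $n\ge D$, unfolding the relation $D$ times gives
\[
\later^D\kw{False}\vdash\Sem\tnat(\bar n,\ \kw{succ}^D\bot).
\]
By the bind rule, $\later^D\kw{False}\vdash d\,\bar n\lrel d'\,(\kw{succ}^D\bot):\tunit$. Take $n$ large enough that $d\,\bar n$ terminates within $k$ steps. By (E1)--(E3) and $\kw{specCtx}$,
\[
\later^D\kw{False}\vdash\later^N\pure{d'\,(\kw{succ}^D\bot)\text{ terminates}},
\]
where $N$ depends only on $k$. Choosing $D>N$, we conclude that $d'\,(\kw{succ}^D\bot)$ has a terminating execution. Let $k'$ be its length.

Replace $\bot$ throughout this execution by a numeral $\bar u$ that is larger than every value in the execution. We claim that the result is an execution of $d'\,\overline{D+u}$, an expression that is safe by robustness. By the choice of $\bot$, the replacement commutes with substitution. By the size of $\bar u$, it is injective on the values in the execution, so comparisons keep their outcomes. The only other step that could be affected is an application of $\bot$ itself. At the first such step, the new execution would apply a numeral as a function and be stuck, contradicting safety. So $d'\,\overline{D+u}$ terminates in $k'$ steps for all large $u$, and $d'$ is fast.
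\end{proof}

\subsection{References}\label{sec:refs}

At type $\tref\ \tbool\times\tref\ \tbool$, put
\begin{align*}
e_1&\eqdef(\tref(\kw{true}),\ \tref(\kw{true})),\\
e_2&\eqdef\Let x{\tref(\kw{false})}\Let y{\tref(\kw{false})}\kw{fork}\,\{\kw{cycle}\};\ (x,y),
\end{align*}
where $\kw{cycle}$ repeats the following forever:
\[
x\gets\kw{true};\quad x\gets\kw{false};\quad y\gets\kw{true};\quad y\gets\kw{false}.
\]
A context can inspect only one location at a time, whereas a proof can open two invariants at once.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(3)]
To see that $e_1\ctx e_2$, we simulate an execution of $C[e_1]$ by one of $C[e_2]$. Call a location \emph{special} if it is allocated by a copy of $e_1$. The simulating configuration has the same threads and heap, with three differences. Unfinished copies of $e_1$ are replaced by $e_2$. The special locations may hold different Booleans. There is an extra $\kw{cycle}$ thread for each finished copy of $e_1$.

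When a copy of $e_1$ makes its second allocation, we run the corresponding $e_2$ to completion, using the same two locations. The first of these was inaccessible until then. Suppose that the left-hand side reads a special location holding $b$, or performs a $\kw{CAS}$ on it. We first run its $\kw{cycle}$ thread until that thread has just written $b$ to it, and then take the same step. All other steps are copied, which is possible because well-typed code does not compare closures. So if $C[e_1]$ terminates, then $C[e_2]$ terminates.

Call $d$ \emph{doubly true} if it can reach a configuration whose main thread is a pair of locations that both hold $\kw{true}$. We allow the two locations to be equal. Then $e_1$ is doubly true and $e_2$ is not. It suffices to show that this property passes from $d$ to $d'$ whenever $d\lrel d'$ is derivable with \stuckrule{} and $d'$ is robust.

Apply (E2) to an execution of $d$ that ends with $(\ell_1,\ell_2)$, both holding $\kw{true}$. We obtain $0\tp(\ell_1',\ell_2')$, and $\Sem{\tref\ \tbool}(\ell_i,\ell_i')$ for $i=1,2$. If the pairs $(\ell_1,\ell_1')$ and $(\ell_2,\ell_2')$ differ, the two invariants have different names, and we open both. Otherwise we open one. By (E1) the left-hand values are $\kw{true}$, so we obtain $\ell_i'\pts\kw{true}$ for $i=1,2$. Opening $\kw{specCtx}$ as well and using (E3), we conclude that $d'$ is doubly true.
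\end{proof}

\section{Related work}\label{sec:related}

\subsubsection*{Completeness of program logics}
Abadi and Lamport~\cite{AL91} showed that, under suitable conditions, history and prophecy variables make refinement mappings complete for state machines. Hostert et al.~\cite{HZL26} give a general method for proving completeness of Iris-based logics, including a relational one. Following the operational semantics of a program inside an invariant, as we do in case (ii) of Lemma~\ref{lem:loeb}, is in the spirit of their method.

The closest result is that of Zhang et al.~\cite{ZGT26}. The idea of logging calls and returns in a prophecy variable, and choosing a witness for the predicted trace in advance, is theirs. Their witness is a linearization, and ours is a run of an arbitrary concurrent program. The new difficulties in our setting come from the higher-order and polymorphic interface. We must name the values that cross it, interpret type names, and lend specification threads to the client during callbacks. Treating a specification thread as a transferable resource goes back to Turon et al.~\cite{TTA13}, and was added to ReLoC's rules by Vindum et al.~\cite{VFB22}.

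\subsubsection*{Complete logical relations}
Logical relations are often made complete by closing them under biorthogonality, as in~\cite{DNB12}. This builds quantification over contexts into the definition. Our theorem concerns ReLoC's existing relation, which has no such closure. To our knowledge it is the first completeness theorem for contextual refinement at higher-order types for this relation.

\subsubsection*{Trace semantics}
Section~\ref{sec:traces} follows the methods of operational game semantics~\cite{Lai07}, including the treatment of polymorphism by names~\cite{LL08,JT16}. Fully abstract may-testing semantics for concurrent languages were given by Jeffrey and Rathke~\cite{JR05} and by Laird~\cite{Lai06}. Qu\'emerais et al.~\cite{QJSS26} recently studied higher-order concurrency with first-order store, also for interfaces without references. The equivalence of (a) and (b) in Theorem~\ref{thm:main} is a full abstraction result of this kind. We obtain its soundness half through the logical relation. The tags of the monitor are related to dynamic sealing~\cite{MA08}.

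\subsubsection*{Sources of incompleteness}
The tension between step-indices and the depth of values was noted by Patrignani et al.~\cite{PMD21}, and Svendsen et al.~\cite{SSB16} study the related problem of tying logical steps to physical ones. Theorem~\ref{thm:limits}(2) shows that intermediate programs cannot work around it. Exploiting the safety of the specification, as \stuckrule{} does, is familiar from Simuliris~\cite{GSS22}. Svyatlovskiy et al.~\cite{SML24} observed that Brookes's full abstraction theorem~\cite{Bro96} depends on atomic access to the whole memory. Theorem~\ref{thm:limits}(3) exhibits the same phenomenon in ReLoC's interpretation of reference types.

\section{Discussion and conclusion}\label{sec:conclusion}

We have shown that the method of Frumin et al., instrumenting a program with prophecies and proving two refinements, is complete at all flat types. With one more rule it is complete at all types without references. A single instrumentation works for all programs of a given type. The intermediate program, the extra rule and the restriction on references are each necessary.

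Completeness is relative to the meta-logic, as it must be: trace inclusion enters the derivation as a meta-level fact, and the theorem gives no procedure for establishing it. Our proofs are on paper and have not been mechanized.

The counterexamples do not classify individual types, and completeness may hold at particular types that contain $\tref$. It also remains open which refinements have chains at reference types. Section~\ref{sec:refs} suggests comparing them with the refinements that hold in contexts that can access several locations atomically.

\end{document}
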